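\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Sg}{\Sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title[Axiomatic Equilibrium Selection]{Axiomatic Equilibrium Selection:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Govindan and Wilson assert that Mertens stability satisfies a backward induction axiom and two invariance axioms, and that under these axioms every solution of a generic extensive-form game contains a stable set. We give a short proof of the second assertion, for all finite games: the axioms force every solution to be a component of equilibria with nonzero index. The first assertion is false as stated, as a $2\times3$ game shows. If one invariance axiom is restricted to added players who can only cause trembles, then stability satisfies all three axioms. The same short argument then shows that every solution of a generic game contains a stable set, up to equivalence of mixed strategies.
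\end{abstract}

\maketitle

\section{Introduction}

Kohlberg and Mertens \cite{KM} proposed that the selection of equilibria should follow from decision-theoretic axioms. Mertens \cite{M89,M91} then found a topological definition of stability that meets their requirements. Govindan and Wilson derived stability from axioms for generic two-player games in \cite{GW12}, and treated any number of players in \cite{GW} (henceforth GW). GW use three axioms. Axiom B is backward induction, Axiom D$^*$ is invariance to certain dominated strategies, and Axiom I$^*$ is invariance to certain additional players. Their main result, Theorem 6.1, makes two assertions:
\begin{itemize}
\item[(S)] Stability satisfies Axioms B, D$^*$ and I$^*$.
\item[(N)] If a solution concept satisfies these axioms, then each of its solutions of a generic extensive-form game contains a stable set.
\end{itemize}

This paper gives a simpler proof of (N), at full strength and without genericity (Theorem \ref{thm1}). We do not prove (S) as stated, because it is false: Example \ref{ex} shows that stability violates Axiom I$^*$. We therefore also prove a corrected form of both assertions, in which I$^*$ is replaced by a weaker Axiom I$^\circ$ (Theorem \ref{thm2}). No result of GW is used.

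The proof in GW describes stability through a space of limiting beliefs, shows that this space is a pseudomanifold, and has added players approximate a map on it by means of triangulations. We use none of these objects. The simplification comes from a feature of quasi-perfection: a player who mixes in the limit is \emph{exactly} indifferent all along the supporting sequence. Added players can therefore copy the vanishing trembles without error, and one further player can compare any semialgebraic functions of them. It follows that every solution satisfies a covering condition of Sperner's type. Hopf's extension theorem converts this condition into essentiality. Applied to trembles, the argument gives Theorem \ref{thm2}. Applied to payoff perturbations, it gives Theorem \ref{thm1}.

Several ingredients are due to others. The signaling game with a pooling outcome, and the two-stage choice with a dominated revision, are adapted from Section 9 of GW. Using added players to copy probabilities and evaluate polynomials is the method of the universality theorems for Nash equilibria \cite{Bu,Da,VV}. That homotopic and cohomological essentiality agree in generic games is due to Govindan and Wilson \cite{GW08}, and discarding a branch by puncturing it is an idea from \cite{GW12}. We prove the version we need, using the structure theorem of \cite{KM} and generic triviality in the manner of \cite{BZ}. The appendix follows the plan of Mertens' proof of the small-worlds property \cite{M92}.

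Section 2 fixes notation and lists the tools we cite. Section 3 gives the axioms and Section 4 the results. Section 5 derives the covering condition, and Section 6 turns it into essentiality. Sections 7 and 8 prove the two theorems, and Section 9 concludes. The appendix verifies the invariance axioms for stability.

\section{Finite Games}

A finite game $G$ has a player set $\N=\{1,\dots,N\}$, disjoint pure strategy sets $S_n$, and mixed strategy sets $\Sg_n$. Put $S=\prod_nS_n$, $\Sg=\prod_n\Sg_n$ and $J=\bigcup_nS_n$. We ignore the trivial case $|J|=1$. For a vector, $|\cdot|$ is the $\ell_1$-norm, and $\eta\gg0$ means that all coordinates are positive.

Let $v(\s)\in\R^J$ list the payoffs of the pure strategies against $\s$, and let $r$ be the Euclidean nearest-point map onto $\Sg$. Then $\s$ is a best reply to $\tau$ iff $\s=r(\s+v(\tau))$. The \emph{index} of a component of equilibria is its fixed-point index under $\s\mapsto r(\s+v(\s))$ \cite{GPS}.

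Let $\Gamma(u)$ be an extensive-form game with perfect recall, terminal nodes $Z$, and payoffs $u\in\R^{\N\times Z}$. A property is \emph{generic} if it holds for all $u$ outside a lower-dimensional semialgebraic set. Let $a_n(z)$ be the last action of $n$ on the path to $z$, if he has one, and let $L_n$ be the set of these actions. The linear map $\pi_n:\Sg_n\to\R^{L_n}$ gives, for each $a\in L_n$, the probability that $n$'s plan prescribes $a$ and all his actions leading to it. The polytope $P=\pi(\Sg)$ is the set of \emph{enabling strategies}. Profiles with the same image under $\pi$ are \emph{equivalent}; they induce the same outcome.

A behavioral profile $b$ is \emph{quasi-perfect} \cite{vD} if it is the limit of completely mixed profiles $b^k$ with the following property. At every information set, each action in the support of $b$ begins a continuation that is optimal against $b^k$, for every $k$.

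\subsection{Stability}
A \emph{graph} is a compact semialgebraic set $Y\subseteq[0,c]^J\times\R^m$, where $J$ is any finite set and $c>0$. For $0<\e\le c$, put
\[
\Omega_\e=\{\eta\in\R^J:\eta\gg0,\ |\eta|<\e\}.
\]
For $X\subseteq Y$, let $X_\e$ be the part of $X$ over $\Omega_\e$. A \emph{branch} is a semialgebraic set $X$, relatively closed in some $Y_\e$, such that $X_\delta$ is nonempty and connected for all $0<\delta\le\e$. Its \emph{limit set} is
\[
\lim X=\{p:(0,p)\in\overline X\}.
\]
The branch is \emph{essential} if the projection induces a nonzero map $H^{|J|}_c(\Omega_\e)\to H^{|J|}_c(X)$. Here $H_c^*$ is \v Cech cohomology with compact supports, with rational coefficients unless we say otherwise. An essential branch projects onto $\Omega_\e$, and it stays essential when $\e$ is reduced.

For a game $G$, take $c=1/(2|J|)$, and let $\eta_n$ be the part of $\eta$ in $\R^{S_n}$. Put
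\[
\s^\eta_n=\eta_n+(1-|\eta_n|)\s_n,\qquad
E=\{(\eta,\s)\in[0,c]^J\times\Sg:\s\text{ is a best reply to }\s^\eta\}.
\]

\begin{definition}
A \emph{stable set} of $G$ is a Hausdorff limit of limit sets of essential branches of $E$.
\end{definition}

This is Mertens' definition \cite{M89}, with rational coefficients. Compactly supported cohomology over $\Omega_\e$ is his cohomology relative to the boundary, and any cofinal family of convex neighborhoods of $\eta=0$ gives the same concept. The variants with a common tremble probability, or with closed sets in place of limits of semialgebraic ones, are equivalent to it by \cite{M91}. GW rely on the same equivalences in their Appendix B.

\subsection{Tools}
Apart from basic properties of cohomology and of the fixed-point index, we use four general results.

\step{Finiteness} \cite[Theorem 2.7.2]{BCR}. A closed semialgebraic subset of $\R^m$ is a finite union of sets of the form $\{Q_1\ge0,\dots,Q_l\ge0\}$, where the $Q_i$ are polynomials.

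\step{Triviality} \cite[Theorem 9.3.2]{BCR}. Let $q:A\to\R^k$ be continuous and semialgebraic, and fix finitely many semialgebraic subsets of $A$. Then $\R^k$ has a finite semialgebraic partition such that, over each piece, $q$ is semialgebraically isomorphic to a product projection, and each of the given subsets corresponds to a product.

Apply this to $|\eta|$ on a closed semialgebraic subset $X$ of some $Y_\delta$. For small $\e$, the finitely many components of $X_\e$ are then branches, and their number and limit sets do not depend on $\e$.

\step{Hopf's extension theorem} \cite[Section 8.1]{Sp}. Let $(A,\partial A)$ be a compact polyhedral pair with $\dim(A\setminus\partial A)\le d$, and let $\Delta$ be a $d$-simplex, $d\ge1$. If $g:(A,\partial A)\to(\Delta,\partial\Delta)$ induces zero on $H^d(\Delta,\partial\Delta;\Z)$, then $g|_{\partial A}$ extends to a map $A\to\partial\Delta$. (The case $d=1$ is elementary.)

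\step{Dold's transfer} \cite{Do}. Let $B$ be a locally compact semialgebraic set, and let $F:B\times\R^m\to\R^m$ be bounded, continuous and semialgebraic. Put $W=\{(b,y):F(b,y)=y\}$, and let $\rho:W\to B$ be the projection, which is proper. Let $B'\subseteq B$ be open and connected, and let $W'$ be open and closed in $\rho^{-1}(B')$. Then the fixed-point index $i(W')$ of the fiber of $W'$ is constant over $B'$. It is additive in $W'$ and equals $1$ for $W'=\rho^{-1}(B')$. If it is nonzero, then $\rho(W')=B'$. Moreover, there is a homomorphism $t:H^*_c(W)\to H^*_c(B)$ such that
\begin{equation}\label{transfer}
t\big(e\,(\rho|_{W'})^*\alpha\big)=i(W')\,e\,\alpha\qquad\text{for }\alpha\in H_c^*(B'),
\end{equation}
where $e$ denotes extension by zero.\footnote{Pull back the generator of $H^m(\R^m,\R^m\setminus0)$ by $y-F(b,y)$ to get a class supported on $W$. The map $t$ is cup product with this class, followed by $H_c^{*+m}(B\times\R^m)\cong H_c^*(B)$. Over $B'$, the summand supported on $W'$ maps to $i(W')$ times the generator of $H^m(B'\times\R^m,B'\times(\R^m\setminus D))$, where $D$ is a large ball. This gives \eqref{transfer}.}

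\section{The Axioms}

A \emph{solution concept} $\varphi$ gives each finite game $G$ a nonempty family $\varphi(G)$ of closed connected sets of Nash equilibria, its \emph{solutions}. The first three axioms are those of GW.

\step{Axiom B.} Each solution of the normal form of a game with perfect recall has a member equivalent to a quasi-perfect equilibrium of that game.

\begin{definition}[GW, Definition 4.4]\label{defD}
Let $\bar G$ extend $G$ to larger strategy sets for the same players. The added strategies are \emph{strongly irrelevant} if:
\begin{enumerate}
\item each of them is weakly dominated;
\item $\bar G$ and $G$ have the same Nash equilibria;
\item there is a multilinear $f:\bar\Sg\to\Sg$, equal to the identity on $\Sg$, such that for every $n$ and all $\bar\s$ in a neighborhood of $\Sg$, the functions $\bar G_n(\cdot,\bar\s_{-n})$ and $G_n(\cdot,f_{-n}(\bar\s))$ order $\Sg_n$ in the same way.
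\end{enumerate}
\end{definition}

\step{Axiom D$^*$.} Adding strongly irrelevant strategies leaves $\varphi(G)$ unchanged.

\begin{definition}[GW, Definition 5.2]\label{defI}
Let $\tilde G$ be a game among the \emph{insiders} $\N$ and a possibly empty set $O$ of \emph{outsiders}. Let $f_n:\tilde\Sg_n\times\tilde\Sg_O\to\Sg_n$ be multilinear, for $n\in\N$. Then $(\tilde G,f)$ is a \emph{strong embedding} of $G$ if $\tilde\Sg_O$ has a face $\bar\Sg_O$ such that:
\begin{enumerate}
\item whatever the insiders play, all equilibria of the resulting game among the outsiders lie in $\bar\Sg_O$;
\item $f_n(\cdot,\s_O)$ is onto for all $n$ and all $\s_O\in\bar\Sg_O$;
\item for all $\tilde\s$ in a neighborhood of $\tilde\Sg_\N\times\bar\Sg_O$, all $n$, and all $\tau_n\in\tilde\Sg_n$, we have $\tilde G_n(\tilde\s)\ge\tilde G_n(\tau_n,\tilde\s_{-n})$ iff $G_n(f(\tilde\s))\ge G_n(f(\tau_n,\tilde\s_{-n}))$.
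\end{enumerate}
\end{definition}

\step{Axiom I$^*$.} For each strong embedding, $\varphi(G)=\{f(K):K\in\varphi(\tilde G)\}$.

\smallskip
Definition \ref{defI} does not restrict $f_n(\cdot,\s_O)$ off the face $\bar\Sg_O$. For the corrected theorem, we allow the outsiders to override an insider only in a way that does not depend on what he chose.

\begin{definition}\label{defT}
A strong embedding is \emph{trembling} if, for each $n$, the set $S_n$ can be identified with a subset of $\tilde S_n$, and there is a multilinear map $a_n:\tilde\Sg_O\to\R_+^{S_n}$ vanishing on $\bar\Sg_O$, such that for all $\s_O$,
\begin{align*}
f_n(s,\s_O)&\ge a_n(\s_O)&&\text{for }s\in\tilde S_n,\\
f_n(s,\s_O)&=a_n(\s_O)+(1-|a_n(\s_O)|)\,s&&\text{for }s\in S_n.
\end{align*}
\end{definition}

\step{Axiom I$^\circ$.} The equality in Axiom I$^*$ holds for trembling embeddings.

\smallskip
Adding duplicate strategies is a trembling embedding, with $a_n=0$. The embedding in Example 5.3 of GW is also trembling.

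\section{The Main Results}

The first theorem contains assertion (N).

\begin{theorem}\label{thm1}
Let $\varphi$ satisfy Axioms B, D$^*$ and I$^*$. Then every solution of every finite game is a component of equilibria with nonzero index, and it contains a stable set.
\end{theorem}

Assertion (S) fails, as a direct calculation shows.

\begin{example}\label{ex}
Let $G$ be the game
\[
\begin{array}{c|ccc}
&\mathsf L&\mathsf R&\mathsf Q\\\hline
\mathsf T&1,1&1,1&1,0\\
\mathsf B&0,1&0,0&0,0
\end{array}
\]
The only best reply to a completely mixed profile is $(\mathsf T,\mathsf L)$. So $\{(\mathsf T,\mathsf L)\}$ is the only stable set.

Add an outsider with strategies $o_0$ and $o_1$, where $o_0$ is strictly dominant. Let $f$ leave the insiders' choices unchanged, except that $f_2(\mathsf L,o_1)=\mathsf Q$. Give the insiders the payoffs $G\circ f$. This is a strong embedding, with $\bar\Sg_O=\{o_0\}$.

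In the perturbation $\eta$ of the new game, $\mathsf B$ and $o_1$ have probabilities $\eta_{\mathsf B}$ and $\eta_{o_1}$. Player 2 gets $1-\eta_{o_1}$ from $\mathsf L$, gets $1-\eta_{\mathsf B}$ from $\mathsf R$, and gets $0$ from $\mathsf Q$. If $\eta_{\mathsf B}<\eta_{o_1}$, the only equilibrium is $(\mathsf T,\mathsf R,o_0)$. Hence every stable set of the new game contains this profile. Its image contains $(\mathsf T,\mathsf R)$ and is not stable in $G$.\footnote{The first claim in Appendix B of GW uses a map that is said to take values in the equilibrium graph of $G$. In this example it does not.} $\Box$
\end{example}

With Axiom I$^\circ$, both assertions hold in the following form.

\begin{theorem}\label{thm2}
Stability satisfies Axioms B, D$^*$ and I$^\circ$. If $\varphi$ satisfies these axioms and $u$ is generic, then for each solution $\Sg^*$ of $\Gamma(u)$ there is a stable set $K$ with $\pi(K)\subseteq\pi(\Sg^*)$.
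\end{theorem}

A generic game has finitely many equilibrium outcomes \cite{KW}. So $\Sg^*$ has a single outcome, and by the theorem this outcome is stable.

\subsection{Comparison with GW}
Theorem \ref{thm1} uses exactly the axioms of GW, and its conclusion is an inclusion of sets of mixed strategies. Their Axioms D and I imply D$^*$ and I$^*$. So it also extends the necessity half of their Theorem 6.5, on components with nonzero index, from generic games to all finite games.

Theorem \ref{thm2} restores the intended distinction between stability and nonzero index. Its conclusion is an inclusion in enabling strategies, which is the level at which Section 9 of GW argues.

\section{A Covering Property of Solutions}

\begin{definition}\label{defC}
A compact set $K\subseteq\R^m$ has the \emph{covering property} in a graph $Y\subseteq[0,c]^J\times\R^m$ if the following holds. Let $(Z_j)_{j\in J}$ be closed semialgebraic subsets of $Y$ such that $Z_j\supseteq Y\cap\{\eta_j=0\}$ and $\bigcup_jZ_j$ is a neighborhood of $Y\cap(\{0\}\times K)$ in $Y$. Then the sets $Z_j$ have a common point with $\eta\ne0$.
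\end{definition}

A \emph{scheme} for $G$ consists of a finite set $J$ partitioned into sets $J_n$, a number $0<c\le1$, and maps $f_n:\Sg_n\times[0,c]^{J_n}\to\Sg_n$. Each $f_n$ is affine in $\s_n$ and in each $\eta_j$ separately, and $f_n(\s_n,0)=\s_n$. A scheme defines games $G^\eta(\s)=G(f(\s,\eta))$. Its graph is the set of pairs $(\eta,\s)$ such that $\s$ is an equilibrium of $G^\eta$. The \emph{tremble scheme} $f(\s,\eta)=\s^\eta$ has graph $E$.

\begin{proposition}\label{propC}
Let $\varphi$ satisfy Axioms B and D$^*$, and let $\Sg^*\in\varphi(G)$. Under Axiom I$^*$, the set $\Sg^*$ has the covering property in the graph of every scheme. Under Axiom I$^\circ$, it has the covering property in $E$.
\end{proposition}

We first show that a player with polynomial payoffs can identify a member of a closed cover that contains a given point.

\begin{lemma}\label{lemR}
Let $(C_j)$ be a finite family of closed semialgebraic subsets of $\R^m$. There are finitely many polynomials $Q_\nu$, with labels $\ell(\nu)$, such that if $x\in\bigcup_jC_j$ and $\nu$ maximizes $Q_\nu(x)$, then $x\in C_{\ell(\nu)}$.
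\end{lemma}

\begin{proof}
By finiteness, the sets $C_j$ are unions of finitely many pieces $B_i=\{x:Q(x)\ge0\text{ for all }Q\in\mathcal Q_i\}$, where each $\mathcal Q_i$ is a nonempty finite set of polynomials. Put $\mathcal Q=\bigcup_i\mathcal Q_i$. Let $\nu$ range over the bijections $\mathcal Q\to\{1,\dots,|\mathcal Q|\}$, and put $Q_\nu=\sum_{Q\in\mathcal Q}\nu(Q)\,Q$. Choose $i(\nu)$ to maximize $\min_{Q\in\mathcal Q_i}\nu(Q)$, and choose $\ell(\nu)$ with $B_{i(\nu)}\subseteq C_{\ell(\nu)}$.

Let $x\in B_i$, and let $\nu$ maximize $Q_\nu(x)$. Then $\nu(Q)\ge\nu(Q')$ implies $Q(x)\ge Q'(x)$, since otherwise exchanging the two ranks would raise $Q_\nu(x)$. Let $Q'$ have the lowest rank in $\mathcal Q_i$. Every $Q\in\mathcal Q_{i(\nu)}$ ranks at least as high as $Q'$, so $Q(x)\ge Q'(x)\ge0$. Thus $x\in B_{i(\nu)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propC}]
Let $Y$ be the graph of the scheme. Suppose that sets $Z_j$ as in Definition \ref{defC} have no common point with $\eta\ne0$. We build a game that violates Axiom B.

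\step{Step 1---Scores.}
Put $D=[0,c]^J\times\Sg$, and add to $Z_j$ all points of $D$ with $\eta_j=0$. This creates no common point with $\eta\neq0$: such a point would lie in some original $Z_j$, hence in $Y$, and hence in all the original sets. Choose a compact semialgebraic neighborhood $U$ of $\{0\}\times\Sg^*$ in $D$ with $U\cap Y\subseteq\bigcup_jZ_j$. On $D$ define
\begin{align*}
R&=\sum_n\Big[\max_{s\in S_n}G_n^\eta(s,\s_{-n})-G_n^\eta(\s)\Big],\qquad d_j=\dist(\cdot,Z_j),\\
\psi&=R+\max_jd_j-\min_jd_j+\dist(\cdot,U).
\end{align*}
The \emph{regret} $R$ is nonnegative and vanishes exactly on $Y$. Also $d_j\le\eta_j$. If $\eta\ne0$, then $\max_jd_j>0$. In that case $\psi>0$ as well, for otherwise the point would lie in $U\cap Y$ with all $d_j$ equal and positive.

A \emph{state} is a point $x=(\eta,\s,\zeta,\beta)\in D\times[0,c]^2$. Put $J^+=J\cup\{\mathsf f,\mathsf a\}$, and call $\eta_j$, $\zeta$ and $\beta$ the \emph{levels} of $j\in J$, $\mathsf f$ and $\mathsf a$, respectively. Their \emph{scores} are $d_j\psi$, $\zeta$ and $\beta$. The scores are continuous, semialgebraic and nonnegative, and:
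\begin{itemize}
\item[(a)] if a level is zero, so is the corresponding score;
\item[(b)] if some level is positive, then some score is positive;
\item[(c)] if $(\eta,\s)\in U$ and all scores are equal and positive, then $\zeta=\beta\le|\eta|R$.
\end{itemize}
For (c), note that the $d_j$ are then all equal, so that $\psi=R$. Apply Lemma \ref{lemR} to the sets $C_j$, $j\in J^+$, of states at which $j$ has a maximal score. Let $h$ bound the degrees of the resulting polynomials $Q_\nu$.

\step{Step 2---Adding Players.}
Define a game $G^1$ in which the insiders choose from the sets $S_n$ and there are three kinds of outsiders.

\emph{Senders.} Each $j\in J^+$ chooses $0$ or $c$. The state of a profile lists the insiders' mixed strategies $\s$ and, as levels, the senders' expected choices. Sender $j$ is paid his own choice times $\kappa-I_j$. Here $\kappa=1/(|J^+|+1)$, and $I_j$ is $1$ if the receiver inspects $j$ and $0$ otherwise.

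\emph{Copiers and monitors.} For each coordinate $x_i$ of the state and each $l=1,\dots,h$, a copier chooses $y_{il}\in\{-1,2\}$ and a monitor chooses $w_{il}\in\{-1,1\}$. The copier is paid $-w_{il}y_{il}$, and the monitor is paid $w_{il}(y_{il}-x_i)$.

\emph{The receiver.} He chooses $\nu$, and thereby inspects $\ell(\nu)$. His payoff is $Q_\nu$, with each power $x_i^l$ replaced by $y_{i1}\cdots y_{il}$.

Insider $n$ is paid $G_n(f(\s,\eta))$. All these payoffs are multilinear, so they define a finite game. We use $y_{il}$ and $w_{il}$ also for expected choices. If $y_{il}=x_i$ for all $i$ and $l$, then the receiver's expected payoff from $\nu$ is $Q_\nu(x)$.

\step{Step 3---Adding Dominated Strategies.}
To obtain $G^2$, give each insider $n$ a new strategy $s^\circ$ for every $s\in S_n$. Map the pure profiles of $G^2$ to those of $G^1$ by a map $g$ that replaces each $s^\circ$ by $s$ and, if any new strategy is used, replaces the choice of $\mathsf a$ by $c$. Extend $g$ multilinearly. Insiders and monitors are paid as at the image under $g$, except that an insider who uses a new strategy also pays a fee equal to the choice of $\mathsf f$. The other payoffs do not involve the insiders and are unchanged. The state of a profile of $G^2$ is the state of its image. Thus, for each $n$,
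\begin{equation}\label{alarm}
\beta\ge c\cdot\Pr(n\text{ uses a new strategy}).
\end{equation}

The strategy $s^\circ$ is weakly dominated by $s$. The only correlation that $g$ creates is between insiders and $\mathsf a$. No player's payoff in $G^1$ depends on both an insider's choice and that of $\mathsf a$. So every player's payoff from an old strategy is the same against $\bar\s$ in $G^2$ as against $g(\bar\s)$ in $G^1$. This gives conditions (1) and (3) of Definition \ref{defD}.

\step{Step 4---Equilibria of the Outsiders.}
Fix any play of the insiders in $G^2$ and an equilibrium of the outsiders. If $w_{il}>0$, then the copier chooses $-1<x_i$, so the monitor chooses $-1$, a contradiction. Similarly $w_{il}<0$ is impossible. So each monitor uses both actions, and his indifference gives $y_{il}=x_i$. By Lemma \ref{lemR}, only senders with a maximal score are inspected. There are two cases.

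\emph{If no new strategy is used, then all senders choose $0$.} Otherwise, by (a) and (b), each inspected sender chooses $c$ with positive probability. He is willing to do so only if he is inspected with probability at most $\kappa$. This is impossible, since $|J^+|\kappa<1$.

\emph{If a new strategy is used, then $\zeta>0$.} Indeed $\beta>0$ by \eqref{alarm}. If $\zeta=0$, then $\mathsf f$ is never inspected, and he strictly prefers $c$.

By the first case, $G^1$ strongly embeds $G$, with $\bar\Sg_O$ the face on which all senders choose $0$. For the tremble scheme this embedding is trembling, with $a_n=\eta_n$. By the second case, no equilibrium of $G^2$ uses a new strategy, since the fee would be positive. Conversely, equilibria of $G^1$ remain equilibria in $G^2$. So the new strategies are strongly irrelevant.

\step{Step 5---The Extensive Form.}
Let $G^2$ be played as follows, with nobody observing anyone else's moves. Each outsider moves once. Each insider first names some $s\in S_n$. He then either \emph{confirms} it, which plays $s$, or \emph{revises} it to any $t^\circ$ with $t\in S_n$. The normal form of this game differs from $G^2$ only by duplicate strategies.

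By the invariance axioms, this normal form has a solution whose image in $G$ is $\Sg^*$. By Axiom B, there is then a quasi-perfect equilibrium $b$ whose state is $(0,\s^*,0,0)$, with $\s^*\in\Sg^*$. Let $b^k\to b$ be its supporting sequence. Write $x^k=(\eta^k,\s^k,\zeta^k,\beta^k)$ for the state of $b^k$, and $R^k$ for its regret.

\step{Step 6---The Contradiction.}
Each monitor uses both actions in $b$, so he is indifferent against every $b^k$. Hence $y_{il}^k=x_i^k$, and the receiver's payoff from $\nu$ against $b^k$ is exactly $Q_\nu(x^k)$. Each sender chooses $0$ in $b$, so he is inspected with probability at least $\kappa$. Thus every $j\in J^+$ is the label of an action that is optimal against every $b^k$. By Lemma \ref{lemR}, all scores are equal at $x^k$. They are positive, because $b^k$ is completely mixed and so $\zeta^k>0$. By (c), for large $k$,
\begin{equation}\label{upper}
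0<\zeta^k=\beta^k\le|\eta^k|\,R^k.
\end{equation}

Now consider insider $n$ after he has named $s$. If $b$ confirms $s$ with positive probability, then confirming is optimal against $b^k$. In that case $s$ is within the fee $\zeta^k$ of a best reply to $\s^k$ in $G^{\eta^k}$. If $b$ never confirms $s$, then for large $k$ confirming $s$ is less likely under $b^k$ than revising it. By \eqref{alarm}, the probability that $n$ either revises, or confirms a strategy of this second kind, is at most $2\beta^k/c$. If $M$ bounds the payoff differences in $G$, it follows that
\[
R^k\le N\big(\zeta^k+2M\beta^k/c\big)=N(1+2M/c)\,\zeta^k .
\]
Since $\eta^k\to0$, this contradicts \eqref{upper}.
\end{proof}

\section{From Coverings to Essential Branches}

Call a graph $Y\subseteq[0,c]^J\times\R^m$ \emph{regular} if, for some $k\ge0$, the set $Y_c\times\R^k$ is homeomorphic to an open subset of $\R^{|J|+k}$.

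\begin{proposition}\label{propH}
Let $K$ have the covering property in a regular graph $Y$. Then, for some $\e>0$, some component of $Y_\e$ is an essential branch whose limit set lies in $K$.
\end{proposition}

\begin{proof}
Suppose not. For small $\e$, the components $X^i$ of $Y_\e$ are branches with fixed limit sets. Choose a compact semialgebraic neighborhood $V$ of $K$ that contains $\lim X^i$ only if $K$ does. Let $M$ be the part of $Y$ where $|\eta|=\e$. By triviality, for small $\e$ there is a semialgebraic homeomorphism
\[
h:(0,\e]\times M\to\{(\eta,p)\in Y:0<|\eta|\le\e\}
\]
such that $|\eta|=t$ at $h(t,\mu)$, and $h(t,\mu)$ satisfies any one of the conditions $\eta_j=0$ and $p\in V$ iff $\mu$ does. Then $X^i=h((0,\e)\times M^i)$, where the $M^i$ are the components of $M\cap\{\eta\gg0\}$.

Let $\Delta$ be the unit simplex in $\R^J$, of dimension $d=|J|-1$, and let $g=\eta/\e:M\to\Delta$. Put $A=M\cap\{p\in V\}$ and $\partial A=A\cap g^{-1}(\partial\Delta)$. By regularity, $\dim M^i=d$. We claim that $g$ pulls back the generator of $H^d(\Delta,\partial\Delta;\Z)$ to zero in
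\[
H^d(A,\partial A;\Z)=\bigoplus_iH_c^d(A\cap M^i;\Z).
\]

By regularity, $M^i\times\R^{k+1}$ is homeomorphic to a connected open subset of $\R^{d+k+1}$. The top group $H_c^{d+k+1}(\,\cdot\,;\Z)$ of such a set is $\Z$, and that of any proper closed subset is $0$. So the $i$th summand is $\Z$ if $M^i\subseteq A$, and is $0$ otherwise.

Suppose that $M^i\subseteq A$. Then $\lim X^i\subseteq V$, so $\lim X^i\subseteq K$, and so $X^i$ is inessential. Because $h$ respects the conditions $\eta_j=0$, the linear homotopy from the projection of $X^i$ to the map $h(t,\mu)\mapsto t\,g(\mu)$ is a proper homotopy into $\Omega_\e$. By the K\"unneth formula, the $i$th term of the pullback is therefore rationally zero. As it lies in $\Z$, it is zero. This proves the claim.

By Hopf's theorem, $g|_{\partial A}$ extends to $g':A\to\partial\Delta$. The compact sets $\{g'_j=0\}$ cover $A$, contain $A\cap\{\eta_j=0\}$, and have no common point. Enlarge them slightly to compact semialgebraic sets $F_j\subseteq A$ that still have no common point. Put
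\[
Z_j=h((0,\e]\times F_j)\cup(Y\cap\{\eta_j=0\}).
\]
These sets are closed and semialgebraic. They cover the part of $Y$ where $|\eta|\le\e$ and $p\in V$. A common point with $\eta\ne0$ would have the form $h(t,\mu)$ with $\mu\in\bigcap_jF_j$. So there is none, which contradicts the covering property.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $\Sg^*\in\varphi(G)$.

\step{Step 1---Payoff Perturbations.}
For each $s\in J$, add a strategy $s^-$ that has the same effects as $s$, except that it costs its owner one unit. These strategies are strongly irrelevant, so $\Sg^*$ is a solution of the enlarged game. For that game take the scheme with $J_n=S_n$, $c=1/2$, and
\[
f_n(s,\eta)=(1-\eta_s)s+\eta_ss^-,\qquad f_n(s^-,\eta)=s^-.
\]
Each $s^-$ remains strictly dominated, and $s$ now carries the penalty $\eta_s$. The graph of this scheme is therefore
\[
Y=\{(\eta,\s)\in[0,c]^J\times\Sg:\s=r(\s+v(\s)-\eta)\}.
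\]
As in the structure theorem of \cite{KM}, use the coordinate $y=\s+v(\s)-\eta$. Its inverse is
\[
\s=r(y),\qquad\eta=r(y)+v(r(y))-y.
\]
It identifies $Y_c$ with an open subset of $\R^J$, so $Y$ is regular. By Propositions \ref{propC} and \ref{propH}, some component $X$ of some $Y_\e$ is essential and has $\lim X\subseteq\Sg^*$.

\step{Step 2---The Index of $\Sg^*$.}
Penalties that are equal for all strategies do not change the equilibria. Take such a vector $w\in\Omega_\e$. Since $X$ is essential, it contains a point $(w,\s)$. Let $C$ be the component of equilibria of $G$ containing $\s$. The connected set $\{(tw,\tau):0<t\le1,\ \tau\in C\}$ lies in $X$, so $C\subseteq\lim X\subseteq\Sg^*$. As $\Sg^*$ is a connected set of equilibria, $\Sg^*=C$. This holds for every such $\s$, so the fiber of $X$ over $w$ is exactly $\Sg^*$.

In the coordinate $y$, the set $X$ is open and connected. Its essentiality says that $y\mapsto r(y)+v(r(y))-y$ has nonzero degree on $X$ at $w$. Up to sign, this degree is the fixed-point index of $y\mapsto r(y)+v(r(y))-w$ on $X$. By commutativity, that index equals the index of $\Sg^*$ under $\s\mapsto r(\s+v(\s)-w)=r(\s+v(\s))$. So $\Sg^*$ has nonzero index.

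\step{Step 3---A Stable Subset.}
It is known that such a component contains a stable set (see \cite{DR}); here is a proof. The set $E_\e$ is the fixed-point set over $\Omega_\e$ of
\[
F(\eta,y)=r\big(r(y)+v(r(y)^\eta)\big).
\]
Take a closed neighborhood $V$ of $\Sg^*$ that contains no other equilibria. For small $\e$, the part of $E_\e$ with $\s\in V$ is open and closed in $E_\e$, and it has the same index as $\Sg^*$. So one of its components has nonzero index. By \eqref{transfer}, with $B=B'=\Omega_\e$, this component is an essential branch. Its limit set consists of equilibria in $V$, and hence lies in $\Sg^*$. $\Box$

\section{Proof of Theorem \ref{thm2}}

Every stable set contains a proper equilibrium \cite[Section 3, Theorem 6]{M89}, and a proper equilibrium induces a quasi-perfect one \cite{vD}. So stability satisfies Axiom B. The appendix verifies Axioms D$^*$ and I$^\circ$. We now prove the second statement.

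\step{Step 1---The Graph in Enabling Strategies.}
For $p=\pi(\s)$, the point $p^\eta=\pi(\s^\eta)$ depends only on $\eta$ and $p$. Let $p_{-n}(z)$ be the probability that Nature and the opponents of $n$ allow the terminal node $z$. Up to a term that he does not control, $n$'s payoff is $\sum_{a\in L_n}p_n(a)v_a(u,p)$, where
\[
v_a(u,p)=\sum_{z:\,a_n(z)=a}p_{-n}(z)\,u_n(z).
\]
Let $r_P$ be the nearest-point map onto $P$, and put
\[
Y(u)=\{(\eta,p)\in[0,c]^J\times P:p=r_P(p+v(u,p^\eta))\}.
\]
Then $E$ is the inverse image of $Y(u)$ under $\Pi(\eta,\s)=(\eta,\pi(\s))$.

\step{Step 2---Generic Regularity.}
For each $n$ and $a\in L_n$, choose a node $z_a$ with $a_n(z_a)=a$. Let $u'$ be $u$ with the coordinates $u_n(z_a)$ omitted, and put $L=\bigcup_nL_n$. On $\mathcal Y=\{(u,\eta,p):(\eta,p)\in Y(u)_c\}$ use the coordinates $(u',\eta,y)$, where $y=p+v(u,p^\eta)\in\R^L$.

Given any $u'$, any $\eta\in\Omega_c$ and any $y$, we recover $p=r_P(y)$. We then solve $v_a(u,p^\eta)=y_a-p_n(a)$ for $u_n(z_a)$. The solution is unique and continuous, because this unknown occurs only in that equation and its coefficient $p^\eta_{-n}(z_a)$ is positive. So $\mathcal Y$ is homeomorphic to an open subset of $\R^{|J|+N|Z|}$.

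By triviality, a generic $u$ lies in an open ball over which $\mathcal Y$ is the product of that ball with $Y(u)_c$. Hence $Y(u)$ is regular.

\step{Step 3---A Stable Set.}
By Proposition \ref{propC}, $\Sg^*$ has the covering property in $E$. Taking inverse images of covers under $\Pi$ shows that $\pi(\Sg^*)$ has it in $Y(u)$. By Proposition \ref{propH}, $Y(u)$ has an essential branch $X$ with $\lim X\subseteq\pi(\Sg^*)$.

The map $\Pi$ is proper, with nonempty convex fibers. So inverse images of connected sets are connected, and $\Pi^{-1}(X)\to X$ induces an isomorphism on $H_c^*$ by the Vietoris--Begle theorem. Thus $\Pi^{-1}(X)$ is an essential branch of $E$. Its limit set $K$ is stable, and $\pi(K)\subseteq\pi(\Sg^*)$. $\Box$

\section{Some Remarks on the Nongeneric Case}

Proposition \ref{propC} holds for every finite game. Genericity enters only in Step 2 of Section 8, to make the graph over trembles regular. The graph over payoff perturbations is always regular, which is why Theorem \ref{thm1} needs no genericity.

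Under Axiom I$^\circ$, a solution of an arbitrary game still has the covering property in $E$. This is a homotopic form of essentiality, close in spirit to metastability \cite{GW08}. We do not claim that it yields a stable set when the graph is not regular. In particular, we do not claim that $\pi$ can be removed from Theorem \ref{thm2}, since equivalent mixed strategies can make the dimension of $E$ too large for Hopf's theorem.

\appendix

\section{Verifying Axioms D$^*$ and I$^\circ$}

We treat the two axioms together. Let $(\tilde G,f)$ be either an extension of $G$ by strongly irrelevant strategies (Case D, with no outsiders) or a trembling embedding (Case I). Objects belonging to $\tilde G$ carry a tilde. Write a perturbation of $\tilde G$ as $\tilde\eta=(\xi,\theta)$, where $\xi\in\R^J$ and $\theta$ lists all the other coordinates, including those of the outsiders.

Let $\mathcal D$ be the set of pairs $(\tilde\eta,\tilde\s)\in[0,\tilde c]^{\tilde J}\times\tilde\Sg$, with $\tilde\s\in\Sg$ required in Case D. For such a pair put $\tau=\tilde\s^{\tilde\eta}$. Let $\mathcal D^*\subseteq\mathcal D$ be the compact set on which every outsider's strategy is a best reply to $\tau$. A weakly dominated strategy is never a best reply to a completely mixed profile, so $\mathcal D^*$ contains the closure of $\tilde E_{\tilde c}$.

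In Case D, define on $\mathcal D$
\[
\lambda_n=\prod_{m\ne n}(1-|\theta_m|),\qquad b_n=\sum_{s\in\tilde S\setminus S}\tau(s)f_n(s),\qquad\s_n=\tilde\s_n.
\]
In Case I, with $a_n=a_n(\tau_O)$, define
\begin{gather*}
\lambda_n=1-|a_n|,\qquad b_n=a_n+\sum_{s\in\tilde S_n\setminus S_n}\theta_s\big(f_n(s,\tau_O)-a_n\big),\\
\s_n=\big(f_n(\tilde\s_n,\tau_O)-a_n\big)/\lambda_n\quad\text{when }\lambda_n>0.
\end{gather*}
In Case I, $\s_n=\tilde\s_n$ whenever $\tilde\s_n\in\Sg_n$. In both cases $\lambda_n$ and $b_n$ are nonnegative polynomial functions on $\mathcal D$. Put
\[
\eta_n=\lambda_n\xi_n+b_n,\qquad\Psi(\tilde\eta,\tilde\s)=(\eta,\s).
\]

\begin{lemma}\label{lemA}
On $\mathcal D^*$, we have $(\lambda_n,b_n)=(1,0)$ when $\theta=0$, and $(\lambda_n,b_n)\to(1,0)$ uniformly as $\theta\to0$. For points of $\mathcal D^*$ with $|\tilde\eta|$ small, $f(\tau)=\s^\eta$, and $(\tilde\eta,\tilde\s)\in\tilde E$ iff $(\eta,\s)\in E$.
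\end{lemma}

\begin{proof}
If $\theta=0$, then $\tau\in\Sg$ in Case D. In Case I, the outsiders are in equilibrium given $\tau_\N$, so $\tau_O\in\bar\Sg_O$. By compactness, this gives the first statement. It also shows that, for small $\theta$, the profile $\tau$ lies in the neighborhood of Definition \ref{defD}(3) or \ref{defI}(3).

In both cases, expanding $f_n(\tau)$ gives $\eta_n+\lambda_n(1-|\tilde\eta_n|)\s_n$. Since this vector has total mass one, it equals $\s_n^\eta$.

It remains to show that $\tilde\s_n$ is a best reply to $\tau$ iff $\s_n$ is a best reply to $f(\tau)$. In Case D, $\Sg_n$ contains a best reply to every completely mixed profile, and hence to every profile; now apply Definition \ref{defD}(3). In Case I, Definition \ref{defI}(3) says that $\tilde\s_n$ is a best reply iff it maximizes $G_n(a_n+\lambda_n\s_n,f_{-n}(\tau))$. Here $\lambda_n>0$, and $\s_n$ ranges over all of $\Sg_n$ as $\tilde\s_n$ varies.
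\end{proof}

The next two claims pass to Hausdorff limits by compactness. They show that the stable sets of $G$ are exactly the $f$-images of those of $\tilde G$, which is Axiom I$^\circ$. In Case D, all stable sets of $\tilde G$ lie in $\Sg$, where $f$ is the identity. So Axiom D$^*$ follows as well.

\begin{claim}
For each essential branch $\tilde X$ of $\tilde E$, there is an essential branch $X$ of $E$ with $\lim X=f(\lim\tilde X)$.
\end{claim}

\begin{proof}
Take $\tilde X\subseteq\tilde E_\delta$ with $\delta$ small, so that $\lambda_n\ge1/2$ on its closure $C$. On $C$ define
\[
\Phi(\tilde\eta,\tilde\s)=(\eta',\s),\qquad\eta'_n=\eta_n+|\theta|\s_n.
\]
Since $\s^{\eta'}=\s^\eta$, Lemma \ref{lemA} shows that $\Phi$ maps into $E$. We have $|\eta'|\ge|\tilde\eta|/2$, and $\eta'\gg0$ on $\tilde X$. When $\tilde\eta=0$, we have $\Phi=(0,f(\tilde\s))$.

Put $X=\Phi(C)\cap E_\e$, with $\e\le\delta$ so small that its components are branches. By the properties just listed, $\lim X=f(\lim\tilde X)$. For small $\gamma$, the connected set $\Phi(\tilde X_\gamma)$ lies in $X$, and its closure contains $X_{\gamma/2}$. So $X$ has only one component.

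Essentiality passes from an open face $F$ of $\overline{\tilde\Omega_\delta}$ to any open facet $F'$ of $F$. Indeed, $F\cup F'$ is homeomorphic to a half-space, so the connecting homomorphism $H_c^{*-1}(F')\to H_c^*(F)$ is an isomorphism. It commutes with pullback to $C$, so a zero pullback over $F'$ would give a zero pullback over $F$. Repeating this step, the part of $C$ over $\{\xi\in\Omega_\delta,\ \theta=0\}$ is essential, and so is the part over $\{\xi\in\Omega_\e,\ \theta=0\}$. On the latter $\eta'=\xi$, so its projection factors through a proper map to $X$. Hence $X$ is essential.
\end{proof}

For the converse we use local classes. Let $q:A\to\R^k$ be continuous on a locally compact semialgebraic set, with $q^{-1}(w)$ compact. Let $[q,w]\in H_c^k(A)$ be the pullback of the generator of $H^k(\R^k,\R^k\setminus w)$. This class commutes with proper pullback, and with extension by zero from an open set containing $q^{-1}(w)$. It is unchanged by a homotopy under which the inverse image of $w$ is compact. If $q$ is a proper map into an open convex set containing $w$, then $[q,w]$ is the pullback of the generator of $H^k_c$ of that set.

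\begin{claim}
For each essential branch $X\subseteq E_\e$, there is an essential branch $\tilde X$ of $\tilde E$ with $f(\lim\tilde X)=\lim X$.
\end{claim}

\begin{proof}
\step{Step 1.}
Put $\Theta=\{\theta\gg0:|\theta|<\tilde c\}$ and $B=X\times\Theta$. Given $(\eta,\s,\theta)\in B$, we solve for $y=(\xi,\s_O)$. Let $\hat\xi$ and $\hat\s_O$ be the nearest points to $\xi$ in $[0,\tilde c]^J$ and to $\s_O$ in $\tilde\Sg_O$. Evaluate $\tau$, $\lambda$ and $b$ at $((\hat\xi,\theta),(\s,\hat\s_O))\in\mathcal D$. Define
\[
F(\eta,\s,\theta;y)=\Big(\big(\eta_n-b_n+(1-\lambda_n)\hat\xi_n\big)_n,\ r_O\big(\hat\s_O+v_O(\tau)\big)\Big),
\]
where $r_O$ and $v_O$ are the outsiders' parts of $\tilde r$ and $\tilde v$. This map is bounded, continuous and semialgebraic. Let $\rho:W\to B$ be its fixed-point set.

At a fixed point the outsiders play best replies to $\tau$. So Lemma \ref{lemA} gives a continuous increasing function $\omega$, with $\omega(0)=0$ and $\omega(t)\ge t$, such that
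\begin{equation}\label{mod}
|\xi-\eta|\le\omega(|\theta|)\quad\text{on }W.
\end{equation}

\step{Step 2.}
Take $\delta\le\e$ small, and let $\tilde W$ be the open part of $W$ where $(\xi,\theta)\in\tilde\Omega_\delta$. There $\hat\xi=\xi$, so the first fixed-point equation reads $\eta_n=\lambda_n\xi_n+b_n$. By Lemma \ref{lemA}, we may identify
\[
\tilde W=\{(\tilde\eta,\tilde\s)\in\tilde E_\delta:\tilde\s_\N\in\Sg,\ \Psi(\tilde\eta,\tilde\s)\in X\}.
\]
This set is closed in $\tilde E_\delta$, because $\Psi(\tilde E_\delta)\subseteq E_\e$ for small $\delta$. Reducing $\delta$, we may assume that its components are branches. Put
\[
B'=\{(\eta,\s,\theta)\in B:|\eta|<\delta/3,\ \omega(|\theta|)<\min_j\eta_j\}.
\]
This open set has nonempty convex fibers over the connected set $X_{\delta/3}$, so it is connected. By \eqref{mod}, on $\rho^{-1}(B')$ we have $\xi\gg0$ and $|\xi|+|\theta|<3|\eta|$. So $\rho^{-1}(B')\subseteq\tilde W$. Since indices add up to $1$, some component $\tilde X$ of $\tilde W$ has $i(W')\ne0$, where $W'=\tilde X\cap\rho^{-1}(B')$.

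\step{Step 3.}
As $\Psi(\tilde X)\subseteq X$, we have $f(\lim\tilde X)\subseteq\lim X$. Conversely, $W'$ projects onto $B'$. So any sequence in $X$ with $\eta\to0$ eventually lifts to $\tilde X$, with $|\tilde\eta|<3|\eta|$. Passing to a convergent subsequence shows that $f(\lim\tilde X)=\lim X$.

\step{Step 4.}
Choose $w=(\xi^0,\theta^0)$ with $\xi^0\in\Omega_{\delta/3}$, and with $\theta^0\in\Theta$ so small that the compact set
\[
\{(\eta,\s,\theta^0):(\eta,\s)\in X,\ |\eta-\xi^0|\le\omega(|\theta^0|)\}
\]
lies in $B'$. On $\tilde X$ consider the homotopy $q_t=((1-t)\eta+t\xi,\theta)$. By \eqref{mod}, all solutions of $q_t=w$ lie over this compact set. They therefore form a compact subset of $[0,1]\times W'$.

Let $q(\eta,\s,\theta)=(\eta,\theta)$ on $B$, so that $q_0=q\circ\rho$. Then $[q_1,w]\in H_c^{|\tilde J|}(\tilde X)$ is the extension by zero of $(\rho|_{W'})^*[q|_{B'},w]$. Extend it by zero to $W$ and apply \eqref{transfer}. The result is $i(W')\,[q,w]$, which is nonzero by the essentiality of $X$ and the K\"unneth formula. So $[q_1,w]\ne0$. As $q_1$ is the projection $\tilde X\to\tilde\Omega_\delta$, the branch $\tilde X$ is essential.
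\end{proof}

\end{document}
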